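\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\lv}{\operatorname{lv}}
\newcommand{\pe}{\preccurlyeq}
\newcommand{\se}{\succcurlyeq}

\title{Difference operators and the intermediate value property\\ on the field of logarithmic exponential series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ordered differential field $\T$ of logarithmic exponential series together with its difference operators $y\mapsto y\circ g$. Let $g_1,\ldots,g_s$ be positive infinite series of the same level (exponentiality). We prove that every polynomial over $\T$ in the $y^{(j)}\circ g_i$ has the intermediate value property on $\T$, and so does every continuous subanalytic function of them. The operators need not commute, and the condition on the levels is necessary. In particular, every nonzero linear differential-difference operator of this kind is surjective and has a finite dimensional kernel.
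\end{abstract}

Keywords: generalized series field, transseries, derivation, difference operator, intermediate value property.

Classification msc2020: primary 12J10, 12H10; secondary 03C64, 12J15, 34K25.

\tableofcontents

\section{Introduction}

In \cite{KM}, Kuhlmann and Matusinski set out to equip fields of generalized series with the operations of asymptotic analysis: logarithm, derivation, integration and difference operators. They construct Hardy type derivations on exponential logarithmic series, isolate a monomial which obstructs integration, and leave difference operators to later work. The obstruction is absent from the field $\T$ of logarithmic exponential series \cite{DMM01,Ec}, in which each series involves only finitely many iterated logarithms.

The basic test of whether such a field has enough solutions of its equations is the intermediate value property: a change of sign should produce a zero. For differential polynomials, van der Hoeven proved it for grid-based series \cite{vdH02,vdH06}. Aschenbrenner, van den Dries and van der Hoeven proved it for $\T$, and showed that it is the main axiom of the theory of this differential field \cite{ADH,ICM}. Extending it to equations involving composition is a goal of van der Hoeven's programme (see \cite[Introduction]{vdH06} and \cite[Section 4]{ICM}). The closest results known to us concern equations in fixed point form \cite{vdH01}, Abel's equation and fractional iteration \cite{Ec,Ed}, and a single series viewed as a function \cite{Ma}.

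Here we treat arbitrary algebraic differential-difference equations
\[P\bigl(y\circ g_1,\ y'\circ g_1,\ \ldots,\ y^{(r-1)}\circ g_s\bigr)=0\]
with coefficients in $\T$. The main Theorem \ref{main} states that \emph{the intermediate value property holds for all such $P$ if and only if $g_1,\ldots,g_s$ have the same level}. Thus derivatives may be combined, in any nonlinear way, with shifts $x+c$, dilations $cx$, Mahler substitutions $x^c$, and substitutions such as $x^{\log x}$ or $x+e^{-x}$. We do not treat equations in which the unknown occurs in the argument of a composition.

The proof does not use a Newton polygon. We show instead that a change of sign cannot be confined to the gaps of $\T$. In Section \ref{s:lin} we prove a finiteness property of linear operators, a form of Descartes' rule (Proposition \ref{finite}). In Section \ref{s:balls} we use it to control nonlinear expressions on families of balls (Theorem \ref{balls}). The differential theory of \cite{ADH} enters there, in one of three cases. Section \ref{s:cuts} deals with the two remaining kinds of gaps. The last Section \ref{s:ivp} contains the main theorem and examples.

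\section{Preliminaries.}

\subsection{Levels.}
We refer to \cite{DMM01} and \cite[Appendix A]{ADH} for the construction of $\T$. We use the dominance relations $\pe,\prec,\asymp,\sim$, the valuation ring $\OO$ and its maximal ideal $\oo$. A \textbf{ball} of radius $\rho\neq0$ is a set $a+\rho\OO$. Set $\ell_0:=x$ and $\ell_{k+1}:=\log\ell_k$.

\begin{defi}
The \textbf{level} of $f\succ1$ is the integer $\lv f$ such that $\log_k|f|-\ell_{k-\lv f}\prec1$ for large $k$. We set $\lv f:=\lv(1/f)$ if $0\ne f\prec1$, and $\lv f:=-\infty$ if $f\asymp1$. For $\mu\in\mathbb Z$, let $\OO_\mu$ be the convex valuation ring whose units are the elements of level $<\mu$. We write $\oo_\mu$ for its maximal ideal, and $\pe_\mu,\prec_\mu,\asymp_\mu$ for its dominance relations.
\end{defi}

Let $\T_q$ be the field of series which are log-free in the variable $\ell_q$. Let $\T_{q,\mu}$ consist of those whose monomials all have level $\le\mu$. Each $\T_{q,\mu}$ is a full generalized series field, hence spherically complete, and $\T$ is their directed union.

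\emph{Whenever an integer $q\geq1$ has been chosen, we write}
\[\tau:=\ell_q,\qquad \delta:=d/d\tau,\qquad E:=\T_{q-1},\qquad \nu:=1-q.\]
Then $\delta E\subset E$, $\delta\OO\subset\oo$, and $E\cap\OO_\nu=\R+(E\cap\oo_\nu)$. For $u\succ1$, l'Hospital's rule gives $\tau^{-2}\prec\delta u\prec u^2$. Taking $u=\log|f|$, we obtain
\begin{equation}\label{der}
\delta f\asymp_\mu f\qquad\text{whenever }\mu\ge\nu\text{ and }-\infty<\lv f\le\mu .
\end{equation}
In particular $\delta$ preserves $\OO_\mu$ and $\oo_\mu$ for $\mu\geq\nu$.

\begin{defi}
A function with values in $\T$ is \textbf{steady} on a set if it vanishes identically there, or if any two of its values $u,v$ there satisfy $u\sim v$.
\end{defi}

An elementary substructure $K$ of the valued differential field $\T$ has no proper immediate differentially algebraic asymptotic extension \cite[Theorems 14.0.2 and 15.0.1]{ADH}. By \cite[Section 11.4]{ADH}, this gives:
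\begin{description}
\item[(D)] If a chain of balls of $K$ has empty intersection in $K$, then every differential polynomial over $K$ is steady on one of these balls.
\end{description}

\subsection{Composition.}
For $t\in\tau+\oo$, write $f(t):=f\circ\exp_q(t)$, so that $f(\tau)=f$. The map $f\mapsto f(t)$ is a strongly linear automorphism of the ordered exponential field $\T$, and it preserves levels. We use three further properties.
\begin{description}
\item[(C1)] If $f\notin\R$, then $t\mapsto f(t)$ is strictly monotone \cite{Ma}.
\item[(C2)] If $\mu\geq\nu$, all monomials of $f$ have level $\le\mu$, and $h\in\oo_\mu$, then $f(t+h)=\sum_k\delta^kf(t)\,h^k/k!$.
\item[(C3)] Let $g>\R$ have level $0$. For all large $q$ and $\mu$, we have $\tau\circ g\in\tau+(E\cap\oo)$, $E\circ g=E$ and $\T_{q,\mu}\circ g=\T_{q,\mu}$.
\end{description}
The last two are standard (see \cite{DMM01} and \cite[Ch.~5]{vdH06}), and we recall the reasons. If $m$ is a monomial of level $\le\mu$, then all monomials of $\delta^km/m$ have level $<\mu$. So the sum in (C2), and its analogues with several increments $h$, exist by Neumann's lemma. This sum defines a strongly linear homomorphism which commutes with $\log$ and sends $\tau$ to $t+h$, so it is the composition. For (C3), $\ell_q\circ g-\ell_q$ is an infinitesimal element of $\T_{q,\mu}$ when $q,\mu$ are large. Induction on the exponential height gives $\T_{q,\mu}\circ g\subset\T_{q,\mu}$, and the same applies to the inverse of $g$.

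\subsection{Definable functions.}
The field $\T$ is an elementary extension of the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{DMM94,DMM01}. \textbf{Definable} refers to this structure, and \textbf{subanalytic} to its reduct without $\exp$. Parameters from $\T$ are allowed in both cases. In an elementary extension, $L\langle m\rangle$ denotes the closure of $L$ and $m$ under subanalytic functions.
\begin{description}
\item[(O1)] Subanalytic functions are piecewise given by terms built from the field operations, roots and restricted analytic functions. The pieces are given by sign conditions on such terms. The fields $\T_{q,\mu}$ are elementary substructures of the reduct \cite{DMM94}.
\item[(O2)] Definable sets are given by sign conditions on terms built from subanalytic functions and $\log$ \cite[Section 4]{DMM94}.
\item[(O3)] Let $\varphi(p,z)$ be subanalytic, where $z$ is a single variable. There are finitely many subanalytic $a_l(p),\theta_l(p)$ such that $\varphi$ is steady on any set on which all $a_l(p)$ and $z-\theta_l(p)$ are steady. This follows at once from the preparation theorem \cite{LR}.
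\item[(O4)] In an elementary extension, let $L\supset\T$ be closed under subanalytic functions. Call $m_1,\ldots,m_k>0$ \textbf{independent} over $L$ if no product $a\prod m_i^{e_i}$, with $a\in L^{>0}$ and $e\in\Q^k\setminus\{0\}$, lies between two positive reals. In that case their subanalytic type over $L$ is determined by which of these products exceed $1$. Moreover, each positive element of $L\langle m\rangle$ is such a product ($e=0$ allowed) times a factor lying between two positive reals \cite[Section 3]{DMM94}.
\end{description}

\section{Linear differential-difference operators.}\label{s:lin}

\emph{Until Theorem \ref{main}, we fix $r\geq2$ and distinct $g_1,\ldots,g_s>\R$ of level $0$, with $g_1=x$. The integer $q$ is always large enough for (C3).}

Set $n:=rs$. An \textbf{operator} is a $\T$-linear combination of the maps $y\mapsto y^{(j)}\circ g_i$ with $j<r$. Equivalently, it is a combination of the maps $y\mapsto\delta^jy(t)$, where $t$ is one of the \textbf{nodes} $\tau\circ g_i$. If $A$ is an operator and $a\in\T$, then so is $y\mapsto A(ay)$. The \textbf{jet} $J(y)\in\T^n$ lists the values at $y$ of a basis of the space of operators. We shall change this basis freely.

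\subsection{Divided differences.}
For $t_0,\ldots,t_j\in\tau+\oo$, let $y[t_0,\ldots,t_j]$ be the usual divided difference. At repeated points it is computed with $\delta$.

\begin{lemma}\label{dd}
Let $\mu\ge\nu$, $\lv a\le\mu$ and $y\pe_\mu a$. If $t_0,\ldots,t_j$ are congruent modulo $\oo_\mu$, then
\[y[t_0,\ldots,t_j]\ \in\ \delta^jy(t_0)/j!+a(t_0)\oo_\mu\ \subset\ a(t_0)\OO_\mu .\]
\end{lemma}
\begin{proof}
The inclusion follows from (\ref{der}). By strong linearity we may assume that $y$ is a monomial. If $\lv y\le\mu$, then by (C2) the divided difference is $\sum_{k\ge j}\delta^ky(t_0)H_{k-j}/k!$. Here $H_d$ is the complete symmetric polynomial of degree $d$ in the $t_i-t_0$. The claim follows.

If $\kappa:=\lv y>\mu$, then $y\in\oo_\kappa$. Group the points into classes modulo $\oo_\kappa$. By the recursion for divided differences, $y[t_0,\ldots,t_j]$ is an $\OO_\kappa$-linear combination of divided differences taken within single classes. These lie in $\oo_\kappa$ by the first case, and so does $\delta^jy(t_0)$. Finally $\oo_\kappa\subset a(t_0)\oo_\mu$.
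\end{proof}

\begin{lemma}\label{sep}
Let $\lv y=\mu>\nu$ and $u:=\log|y|$.
\begin{enumerate}
\item If $t,t'\in\tau+\oo$ and $t'-t\ge|u(t)|^{-1/2}$, then $y(t')\succ_\mu y(t)$ when $y\succ1$, and $y(t')\prec_\mu y(t)$ when $y\prec1$.
\item Let $\mu$ be large and $y\prec1$. List the $\delta^jy(t)$ by decreasing node $t$, and then by increasing $j$. This list is strictly increasing for $\prec_{\mu-1}$. For $y\succ1$ the same holds with increasing nodes.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $h:=|u(t)|^{-1/2}\in\oo_{\mu-1}$. By Lemma \ref{dd} and (\ref{der}), $u(t+h)-u(t)\asymp_{\mu-1}hu(t)\notin\OO_{\mu-1}$. Now (C1) gives the first claim. For large $\mu$ it applies to any two nodes. The second claim follows, since $\delta^jy\asymp_\mu y$ and $\delta^{j+1}y/\delta^jy\asymp_{\mu-1}u$.
\end{proof}

Given $\mu\geq\nu$, call a class $c$ of nodes modulo $\oo_\mu$ a \textbf{cluster}. List its nodes, each $r$ times, as $t_c=t_{c,0},t_{c,1},\ldots$ The operators $D_{c,j}\,y:=y[t_{c,0},\ldots,t_{c,j}]$ form a basis, the \textbf{$\mu$-basis}. For $\mu=\nu$ there is one cluster. Taking $t_c=\tau$ and the basis $(j!D_{c,j})$, we get
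\begin{equation}\label{flat}
J(y)\in(y,\delta y,\ldots,\delta^{n-1}y)+\oo_\nu^n\qquad(y\in\OO_\nu).
\end{equation}
For $A=\sum a_{c,j}D_{c,j}\ne0$ and $\lv y\le\mu$, let $N_\mu(A,y)$ be a $\pe$-maximal element among the $a_{c,j}\,y(t_c)$.

\begin{lemma}\label{norm}
We have $A(y\OO_\mu)\subset N_\mu(A,y)\OO_\mu$, and $A\tilde y\asymp_\mu N_\mu(A,y)$ for some $\tilde y\prec y$. Hence, up to $\asymp_\mu$, the element $N_\mu(A,y)$ does not depend on $q$.
\end{lemma}
\begin{proof}
The inclusion is Lemma \ref{dd}. The matrix $(D_{c,j}\tau^l)_{0\le l<n}$ has entries in $\OO_\mu$. Its determinant is, up to sign, a product of differences of nodes from distinct clusters, hence a unit. By Leibniz' rule and Lemma \ref{dd}, the matrix $\bigl(D_{c,j}(y\tau^{l-n})/y(t_c)\bigr)$ is its product with a triangular matrix in $\mathrm{GL}_n(\OO_\mu)$. So some $\tilde y=y\tau^{l-n}$ is as required.
\end{proof}

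\subsection{Singular elements.}
\begin{defi}
An element $y\ne0$ is \textbf{singular} for $A$ if $0\neq A\tilde y\se Ay$ for some $\tilde y\prec y$. Otherwise it is \textbf{regular}.
\end{defi}
By Lemma \ref{norm}, a regular $y$ of level $\le\mu$ satisfies $Ay\asymp_\mu N_\mu(A,y)$.

\begin{propo}\label{finite}
Let $A\ne0$ and $\mu\in\mathbb Z$. The singular elements of level $\le\mu$ lie in finitely many $\asymp_\mu$-classes.
\end{propo}
\begin{proof}
Take $q$ with $\mu>\nu$, and suppose that we have infinitely many such elements in distinct classes. Call a cluster $c$ dominant for $y$ if $a_{c,j}y(t_c)\asymp_\mu N_\mu(A,y)$ for some $j$. We may assume that all our elements have the same dominant clusters. By Lemma \ref{norm}, the witnesses $\tilde y$ can be chosen with $A\tilde y\asymp_\mu N_\mu(A,y)$. So our elements remain singular when the other clusters are deleted from $A$. We delete them, and decrease $n$ accordingly.

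Take positive $y_0\prec\cdots\prec y_n$ among our elements (up to sign). Replace $A$ by $z\mapsto A(y_0z)$ and $y_k$ by $y_k/y_0$. Since all clusters are dominant, $y_n(t)\asymp_\mu y_n(t')$ for all nodes $t,t'$. Since the $y_k$ are singular, we may multiply them by elements of $1+\oo$ so that
\begin{equation}\label{alt}
(-1)^kAy_k>0\qquad(0\le k\le n).
\end{equation}
Set $u_k:=\log y_k$ and $\eta:=u_n(t)$, where $t$ is the least node. By Lemma \ref{sep}, all nodes lie in $I:=[t,t+\eta^{-1/2}]$.

We first bound the Wronskians $W$, taken with respect to $\delta$. If $z_1\prec_\mu\cdots\prec_\mu z_d$ are positive of level $\le\mu$, then $W(z_1,\ldots,z_d)\ge z_1\cdots z_d$. Indeed,
\[W(z_1,\ldots,z_d)=z_1^d\,W\bigl(\delta(z_2/z_1),\ldots,\delta(z_d/z_1)\bigr).\]
Each $\delta(z_l/z_1)$ is $z_l/z_1$ times a positive infinite element of level $\mu-1$, so induction applies.

Next we replace the $y_k$ by definable functions on $I$. Let $U_k\in\T[X]$ be the Hermite interpolant of $u_k$ at the nodes, each taken with multiplicity $M>n$. By Lemma \ref{dd} at level $\mu-1$, all divided differences of $u_k$ at points of $I$ are $\prec\eta^2$. Newton's remainder formula and Leibniz' rule therefore give
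\[U_k^{(j)}(X)-\delta^ju_k(X)\prec\eta^{2-(M-n)/2}\qquad(X\in I,\ j<n).\]
The quotient $W(z_1,\ldots,z_d)/z_1\cdots z_d$ is a fixed polynomial in the derivatives of the $\log z_l$. Hence, for large $M$, every increasing subfamily of at most $n$ of the functions $\exp U_k$ has a positive Wronskian on $I$.

By the classical theorem on Chebyshev systems \cite[Ch.~XI, Section 1]{KS}, the confluent Vandermonde determinant of any $n$ of these functions, at increasing nodes, is then positive. This statement transfers from $\R_{\exp}$ to $\T$. The functions $\exp U_k$ have the same jets at the nodes as the $y_k$. So Cramer's rule gives $\sum_k(-1)^kV_kJ(y_k)=0$ with all $V_k>0$. This contradicts (\ref{alt}).
\end{proof}

The next result says that new logarithms can only arise at singular elements.

\begin{propo}\label{depth}
Let $A\ne0$ have coefficients in $E$. Let $\mu\geq\nu$, and let $y$ have level $\le\mu$ and leading monomial outside $E$. If $Ay\in E+N_\mu(A,y)\oo_\mu$, then $y\OO_\mu^\times$ contains a singular element.
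\end{propo}
\begin{proof}
Suppose not. Then $y$ is regular, so $Ay\sim f$ for some $f\in E^\times$, and $f\asymp_\mu a_{c,j}y(t_c)$ for some $c,j$. By (C3), $a_{c,j}\in E$ and $y\asymp_\mu a$ for some $a\in E$. Replace $y$ by $y/a$, which has level $\le\mu-1$, and $A$ by $z\mapsto A(az)$.

Repeating this down to level $\nu$, we arrive at $y\in\OO_\nu^\times$ with $y\not\asymp1$, and all elements of $\OO_\nu^\times$ are regular. After dividing $A$ by an element of $E$, (\ref{flat}) gives
\[Az\in\textstyle\sum_jc_j\delta^jz+\oo_\nu\qquad(z\in\OO_\nu),\]
with real $c_j$, not all zero. Since $1$ is regular, $c_0\neq0$. Since $\log|y|\prec\tau$, we have $\delta^jy\prec y$ for $j\geq1$. Thus $Ay\sim c_0y$. This is impossible, because the leading monomial of $Ay$ lies in $E$ and that of $y$ does not.
\end{proof}

\section{Diffuse families of balls.}\label{s:balls}

\begin{defi}
A nonempty family $\BB$ of balls is \textbf{diffuse} if, for all $B\in\BB$ and $b\in\T$, some member of $\BB$ is contained in $B\setminus\{b\}$. A property of balls holds \textbf{densely} if every member contains a member with this property. A \textbf{jet set} is a set $J^{-1}(X)$ with $X\subset\T^n$ definable. It is \textbf{subanalytic} if $X$ can be chosen subanalytic.
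\end{defi}

\begin{theo}\label{balls}
If $\BB$ is diffuse and $S$ is a jet set, then some member of $\BB$ is contained in $S$ or disjoint from $S$.
\end{theo}

It suffices to show that $\varphi\circ J$ is densely steady for every subanalytic $\varphi$. Indeed, where $\varphi\sim a>0$, the function $\log\varphi=\log a+\log(\varphi/a)$ agrees with a subanalytic one. So we can conclude by (O2) and induction on terms.

For $B\in\BB$ of radius $\rho$, let $h(B)\in\mathbb Z\cup\{+\infty\}$ be the supremum of $\lv(\rho/\rho')$, where $\rho'$ ranges over the radii of the members contained in $B$. It does not increase when $B$ shrinks. The members contained in a given member form a diffuse family. So we may assume that one of the following holds:
\begin{description}
\item[(B1)] $h$ is constant, with a finite value $\mu$;
\item[(B2)] $h$ is constant, with value $+\infty$;
\item[(B3)] every member contains members with arbitrarily negative $h$.
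\end{description}
An affine change of the variable $y$ induces an affine bijection on jets, so we use such changes freely.

\subsection{The cases (B1) and (B2).}
We linearize one coordinate at a time; compare \cite{Ka} for derivations. To each member $B=a+\rho\OO$ we attach an open box $P(B)\supset J(B)$, which shrinks with $B$.

In case (B1), arrange that $\OO$ is the largest member and that $\mu>\nu$. All radii then have level $\le\mu$, and a member of radius $\rho$ contains one of radius $\prec_\mu\rho$. Use the $\mu$-basis, in any order, and set $P(B):=J(a)+\prod_{c,j}\rho(t_c)\OO_\mu$.

In case (B2), we may assume that all radii are infinitesimal and of large level. Use the coordinates $\delta^jy(t)$, ordered as in Lemma \ref{sep} for $y\prec1$, and set $P(B):=J(a)+\oo_{\lv\rho}^n$.

\begin{lemma}
Every subanalytic function of the first $i$ coordinates is densely steady on $P(B)$.
\end{lemma}
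\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. By (O3), it is enough to treat $Q:=p_i-\theta(p_1,\ldots,p_{i-1})$. Suppose that $Q$ is steady on no box below a given member. By induction and cell decomposition, we may pass to a smaller member on whose box $\theta$ is $C^2$, with steady partial derivatives of orders $1$ and $2$. By the mean value theorem there are constants $c_l\in\T$, with $c_i=1$, such that on this box
\begin{equation}\label{mvt}
Q(p)-Q(\tilde p)=\sum_{l\le i}c_l(1+\varepsilon_l)(p_l-\tilde p_l),\qquad\varepsilon_l=\varepsilon_l(p,\tilde p)\prec1 .
\end{equation}

\emph{Case (B1).} Suppose that $\psi\neq0$ and its partial derivatives are steady on $P(B)$. By the mean value theorem, each $\rho(t_c)\,\partial\psi/\partial p_{c,j}$ is $\prec\psi$. So on the box of a member of radius $\prec_\mu\rho$, the function $\psi$ varies only by factors in $1+\oo_\mu$. Applying this to the $\partial\theta/\partial p_l$, we arrange that $\varepsilon_l\in\oo_\mu$.

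Let $A\ne0$ be the operator $\sum c_lp_l$. If $y,\tilde y$ lie in our member and $e:=y-\tilde y$ has level $\le\mu$, then
\begin{equation}\label{lin}
Q(Jy)-Q(J\tilde y)\in Ae+N_\mu(A,e)\oo_\mu .
\end{equation}
On the box of a smaller member of radius $\rho$, the variation of $Q$ lies in $N_\mu(A,\rho)\OO_\mu$. Since $Q$ is not steady there,
\begin{equation}\label{small}
Q(P(B))\subset N_\mu(A,\rho)\OO_\mu .
\end{equation}
We claim that for every such member $B_1$, of radius $\rho_1$, there is a singular element $\pe_\mu\rho_1$ of level $\le\mu$.

Suppose first that $B_1$ contains two disjoint members. Shrink them until their radii are $\prec_\mu$ their distance, and take a point $y$ in one and a point $\tilde y$ in the other. By (\ref{lin}) and (\ref{small}), $Ae\prec_\mu N_\mu(A,e)$. So $e$ is singular.

Otherwise the members inside $B_1$ form a chain with empty intersection. Keeping the basis, enlarge $q$ so that $E$ contains a point of $B_1$, the parameters of $\theta$, and the coefficients of $A$ and of the basis. Then $H:=\T_{q-1,\mu}$ meets $B_1$. By spherical completeness it misses some member $B_2\subset B_1$, of radius $\rho_2$. Take $y$ in a member inside $B_2$ of radius $\prec_\mu\rho_2$, and let $\tilde y$ be the longest truncation of $y$ lying in $H$. Then $\rho_2\prec e\pe\rho_1$, and the leading monomial of $e$ is outside $E$. Also $Q(J\tilde y)\in E$ by (C3) and (O1). So (\ref{lin}), (\ref{small}) and Proposition \ref{depth} give a singular element $\asymp_\mu e$. This proves the claim.

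In both cases $B_1$ contains a member of radius $\prec_\mu e$, to which the claim applies again. We obtain singular elements in infinitely many classes, contradicting Proposition \ref{finite}.

\emph{Case (B2).} Let $B$ be a member whose radius has a large level $\mu$. As for (\ref{small}), we get $Q(P(B))\subset\oo_\mu$. Set $H:=\bigcup_q\T_{q,\mu-1}$, so that $\OO_\mu=H\oplus\oo_\mu$. For large $\mu$ there is $z\in H$ with $B\subset z+\oo_\mu$. By (C3) and (O1), $Q(Jz)\in H\cap\oo_\mu=\{0\}$.

Apply the same argument to a sufficiently small member inside a member of $\BB$ contained in $B\setminus\{z\}$. This gives $\tilde z\ne z$ in $B$ with $Q(J\tilde z)=0$. The element $z-\tilde z$ is infinitesimal, of level $\ge\mu$. By Lemma \ref{sep}, the term $l=i$ dominates the sum (\ref{mvt}) for $Jz$ and $J\tilde z$. So this sum is not zero, a contradiction.
\end{proof}

\subsection{The case (B3).}
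Here we may assume that $\OO$ is the largest member and that $h(\OO)<\nu$. By (\ref{flat}), the next lemma completes the proof of Theorem \ref{balls}. It holds for any $n\geq1$.

\begin{lemma}\label{jam}
Let $\BB$ be a diffuse family satisfying (B3), whose members lie in $\OO_\nu$ and have radii in $\OO_\nu^\times$. Then every subanalytic function is densely steady on
\[\JJ(B):=\{(y,\delta y,\ldots,\delta^{n-1}y)\ :\ y\in B\}+\oo_\nu^n .\]
\end{lemma}
\begin{proof}
First, every differential polynomial is densely steady on $B$. If the members inside some member form a chain, apply (D) to $K=\T$. If this never happens below a given member, take a binary tree of members there, in which the two successors of each node are disjoint. Take a countable elementary substructure $K$ containing their centres and radii and the coefficients of the polynomial. Some branch has empty intersection in $K$. So (D) applies, and steadiness on a ball transfers from $K$ to $\T$.

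A \textbf{restricted series} is a sum $\sum_mF_m(Y)\,m$ with $F_m\in\R[Y_1,\ldots,Y_n]$, where $m$ ranges over an anti-well-ordered set of monomials of some $\T_{q',\mu}$. It defines a function on $\OO^n$. Transporting by affine bijections, we obtain restricted series on any \textbf{polydisc}, that is, on any image of $\OO^n$ by such a bijection. They are preserved by restriction to smaller polydiscs. We claim:
\begin{description}
\item[(R)] Let $F\neq0$ be a restricted series on a polydisc containing $\JJ(B)$. Then there are a member $B'\subset B$ and a smaller polydisc containing $\JJ(B')$ on which $F=a(1+G)$, where $a\in\T^\times$ and $G$ is a restricted series whose monomials $m$ are all $\prec1$.
\end{description}
Given (R), we can expand inverses, roots and restricted analytic functions by Taylor series. By (O1) and induction on terms, every subanalytic function then densely agrees on $\JJ(B)$ with a restricted series. So it is densely steady.

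To prove (R), use (B3) to choose a member $B'=a'+\rho'\OO$ inside $B$ with $h(B')<\kappa:=\lv(\rho/\rho')$, where $\rho$ is the radius of $B$. Then $\kappa<\nu$. Write $\rho/\rho'=\eta^3$ and $y=a'+\rho'z$. Take $q_1\geq q$ with $-q_1<\kappa$, set $\delta_1:=d/d\ell_{q_1}$, and pass to the affine coordinates $j(z):=(z,\delta_1z,\ldots,\delta_1^{n-1}z)$. This change preserves the errors $\oo_\nu^n$. Now $B=\eta^3\OO$, $B'=\OO$ and $\JJ(B')\subset\OO^n$. As in Lemma \ref{norm}, the vectors $j(\eta^3\ell_{q_1}^{-l})$, $1\le l\le n$, span $\eta^3\OO_\kappa^n$ over $\OO_\kappa$. Hence the given polydisc contains $\eta^2\OO^n$.

Let $F_m(Y)m$ be the leading term of $F(\eta^2Y)$, and let $d:=\deg F_m$. Let $\zeta\in\{1,\eta\}$. Some Taylor coefficient of $F(\zeta Y)$ of degree $d$ is $\asymp m(\zeta/\eta^2)^d$. On $\OO_\kappa^n$, the part of degree $>d$ is $\pe_\kappa m(\zeta/\eta^2)^{d+1}$. Thus
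\begin{equation}\label{gauss}
F(\zeta Y)\in b\,\bigl(P(Y)+\oo_\kappa\bigr)\qquad(Y\in\OO_\kappa^n),
\end{equation}
where $bP$ is the Taylor polynomial of degree $d$, and $P\in\OO_\kappa[Y]$ has a unit coefficient. The differential polynomial $P(j(\zeta z)/\zeta)$ has a nonzero reduction modulo $\oo_\kappa$, and $1/\ell_{q_1}$ has a nonconstant residue. A nonzero differential polynomial cannot vanish on all rational polynomials in a nonconstant element \cite[Ch.~II]{Ri}. Hence $P(j(\zeta z)/\zeta)$ takes a value in $\OO_\kappa^\times$ on every ball inside $\OO$ with radius in $\OO_\kappa^\times$.

Take $\zeta=1$. The polynomial $P(j(z))$ is steady on a member $B''\subset B'$. Its values there are units of $\OO_\kappa$, since $h(B')<\kappa$. By (\ref{gauss}), $F$ is steady on $\JJ(B'')$, say $F\sim a\neq0$.

Now start again with $B''$ in place of $B$, and apply (\ref{gauss}) to $F-F(0)$, if it is nonzero, with $\zeta=\eta$. Since $F-F(0)\prec a$ on $\JJ(B)$, we get $b\pe_\kappa a$. Since $P(0)=0$, it follows that $F-F(0)\in a\oo_\kappa$ on $\OO^n$. This proves (R).
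\end{proof}

\section{Two kinds of cuts.}\label{s:cuts}

\subsection{The edge of the valuation ring.}
\begin{lemma}\label{edge}
Let $S$ be a jet set. For large $k\in\mathbb N$, the set
\[Y_k:=\{\ell\ :\ \R<\ell<\ell_k\}\ \cup\ \{c-1/\ell\ :\ c\in\R,\ c>k,\ \R<\ell<\ell_k\}\]
is contained in $S$ or disjoint from $S$.
\end{lemma}
\begin{proof}
Let $k>q$ and $y\in Y_k$. Then $\delta y>0$ and $\delta(1/\ell_k)\pe\delta y\pe\delta\ell_k$. Hence
\[z:=\log\delta y\ \in\ B_k:=-(\ell_{q+1}+\cdots+\ell_k)+\ell_{k+1}\OO .\]
The $B_k$ form a chain with empty intersection, because elements of $\T$ have finite logarithmic depth. So Lemma \ref{jam} applies to them. There is a definable change of coordinates which turns $(\delta y,\ldots,\delta^{n-1}y)$ into $(z,\ldots,\delta^{n-2}z)$. By (\ref{flat}), it turns $J(y)$ into a pair $(y,p)$ with $p\in\JJ(B_k)$, in dimension $n-1$.

In an elementary extension, consider pairs $(y,p)$ which satisfy every formula over $\T$ that holds on the image of some $Y_k$. By compactness, it suffices to show that they all have the same type. By Lemma \ref{jam}, the subanalytic type of $p$ is determined, and each positive element of $L:=\T\langle p\rangle$ is within a factor $2$ of an element of $\T$. Moreover $\R<y<\ell_k$ for all $k$. So $y,\log y,\log_2y,\ldots$ are independent over $L$, and the comparisons in (O4) are determined. By (O4), the field $L\langle y,\log y,\ldots\rangle$ is closed under $\log$, and it is determined together with its logarithm. We conclude by (O2).
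\end{proof}

\subsection{Nested cuts.}
A \textbf{cut} is an initial segment of $\T$. A set $S$ \textbf{jumps} at a cut $\xi$ if every interval $[a,b]$ with $a\in\xi$ and $b\notin\xi$ meets both $S$ and its complement. A cut $\xi\neq\emptyset,\T$ is \textbf{remote} if, for every $a\in\T$, there is $\eta\succ1$ such that $a-\eta$ and $a+\eta$ are on the same side of $\xi$. The first step of the next proof adapts the iterated logarithmic derivatives of \cite[Section 16.1]{ADH}.

\begin{lemma}\label{nested}
Let $\xi_0,\xi_1,\ldots$ be cuts such that $\xi_k$ is the image of $\xi_{k+1}$ under a map $z\mapsto b_k\pm e^z$, with $b_k\in\T$. Suppose that $\xi_k$ is remote for all $k\ge1$. Then no subanalytic jet set jumps at $\xi_0$.
\end{lemma}
\begin{proof}
Work in a sufficiently saturated elementary extension of $\T$ with all the structure considered so far, including the operators and the rings $\OO_\mu$. It suffices to show that the subanalytic type of $J(y_0)$ over $\T$ is the same for all realizations $y_0$ of $\xi_0$. Below, ``determined'' means independent of $y_0$. All signs $\pm$ are determined.

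Define $y_k$ by $y_k=b_k\pm w_k$, where $w_k=\exp y_{k+1}$. Set $a_k:=\exp b_{k+1}$ and $m_k:=\exp w_{k+1}$, so that $w_k=a_km_k^{\pm1}$. By remoteness, no $w_k$ is $\asymp$ to an element of $\T$, and $w_k$ lies between two positive infinite elements of $\T$ for $k\geq1$. So $m_k$ has a level $\mu_k\in\mathbb Z$. Since $b\pm w_{k+1}\se w_{k+1}$ for all $b\in\T$, we have
\begin{equation}\label{new}
\lv(a\,m_k^{\pm1})\ge\mu_k\qquad(a\in\T^\times).
\end{equation}
In particular $\mu_{k+1}\le\lv w_{k+1}=\mu_k-1$. Fix $k$ so large that $\mu_k<\nu$ for every $y_0$.

\emph{Step 1: the field $L_k:=\T\langle J(m_k)\rangle$.} We construct $v_0=m_k$ and $v_{i+1}=\alpha_i\,\delta v_i/v_i$, with determined $\alpha_i\in\T^\times$, such that $v_i>0$ and $\log v_i\sim\pm w_{k+i+1}$. Given $v_i$, set $l:=k+i+1$. Then
\[\delta v_i/v_i\sim\pm\delta w_l=\pm a_lm_l^{\pm1}\,\delta y_{l+1}.\]
There is a determined $\beta\in\T^\times$ with $\log|\delta y_{l+1}/\beta|\prec w_{l+1}$. If $b_{l+1}\succ w_{l+1}$, take $\beta=\delta b_{l+1}$. Otherwise take $\beta=\delta\ell_{q'}$ for a large $q'$, and apply (\ref{der}) to $d/d\ell_{q'}$. Now $\alpha_i:=\pm1/(a_l\beta)$ is as required.

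The $v_i$ and $\alpha_i$ are units of $\OO_\nu$. Moreover, $\delta^im_k$ is $v_0\cdots v_i/(\alpha_0\cdots\alpha_{i-1})$ plus a polynomial in $v_0,\ldots,v_{i-1}$ over $\T\cap\OO_\nu$. Solve this triangular system with $J(m_k)$ in place of $(\delta^im_k)_{i<n}$. By (\ref{flat}) we obtain generators $\hat v_i\sim v_i$ of $L_k$. Their logarithms are pairwise $\not\asymp$, and none is $\asymp$ to an element of $\T$. So the $\hat v_i$ are independent over $\T$, with determined comparisons. By (O4), $L_k$ is determined, and each positive $f\in L_k$ satisfies $\log f-a\pe w_{k+1}$ for some $a\in\T$.

\emph{Step 2: adjoining exponentials.} For $l=k,k-1,\ldots,1$ in turn, we adjoin one at a time the elements $e^u=m_{l-1}\circ g_i$, where $u=w_l\circ g_i$. After stage $l$, the field contains $J(m_{l-1})$ and $J(w_{l-1})$, by the chain rule. So each $u$ belongs to the current field $L$ when we reach it, and the last field contains $J(y_0)$.

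Let $V$ be the $\Q$-span of the exponents already treated. We maintain that $L$ is determined, that $e^V\subset L$, and that each positive $f\in L$ satisfies $\log f-a-v\pe w_{k+1}$ for some $a\in\T$ and $v\in V$.

Let $u$ be the next exponent and $v\in V$. Then $u-v=\sum_{l=1}^kA_lw_l$ for some operators $A_l$. Suppose that $A_l\neq0$. By Proposition \ref{finite} and (\ref{new}), $m_l^{\pm1}$ is regular for $z\mapsto A_l(a_lz)$. Hence
\[A_lw_l\asymp_{\mu_l}a\,(m_l\circ g_i)^{\pm1}\qquad\text{for some }a\in\T^\times\text{ and some }i.\]
Since the $\mu_l$ strictly decrease, (\ref{new}) shows that these terms are pairwise $\not\asymp$, that none is $\asymp$ to an element of $\T$, and that each has level $\geq\mu_k>\lv w_{k+1}$. So either $u-v\prec1$, or $u-v-a\succ w_{k+1}$ for all $a\in\T$.

If the first alternative holds for some $v$, then $e^u=e^v\exp(u-v)$ already lies in $L$, and is given by a subanalytic formula. Otherwise $e^u$ is independent over $L$, and its cut in $L$ is given by the signs of the elements $u-v-a\in L$. Which case occurs is also determined by the ordering of $L$. By (O4), our conditions hold for $L\langle e^u\rangle$.
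\end{proof}

\section{The intermediate value property.}\label{s:ivp}

\subsection{Connectedness.}
We give $\T$ the order topology. We say that a set $S$ is \textbf{constant} on $Y$ if $Y\subset S$ or $Y\cap S=\emptyset$. It \textbf{separates} a closed interval if it contains exactly one of the endpoints. By the chain rule, jet sets are preserved by preimages under the maps $z\mapsto b\pm e^z$, $z\mapsto b\pm z$ and $z\mapsto b\pm1/z$.

\begin{theo}\label{conn}
A subanalytic jet set which is open and closed is $\emptyset$ or $\T$.
\end{theo}

To prove the theorem, we iterate the following step.

\begin{lemma}\label{step}
Let $S$ be an open and closed jet set which separates an interval $I$. There are a map $f(z)=b\pm e^z$ and an interval $I'$, with $f(I')\subset I$, such that $f^{-1}(S)$ separates $I'$ and is constant on each set $I'\cap(z+\OO)$.
\end{lemma}
\begin{proof}
Modify $S$ outside $I$, so that it is constant on each of the two closed half-lines bounding $I$. It remains an open and closed jet set. The balls on which $S$ is not constant form a nonempty family, which is not diffuse by Theorem \ref{balls}. So there are such a ball $B$ and a point $b$ which lies in all such balls inside $B$. In particular $S$ is constant on each set $b+a(1+\oo)\subset B$ with $a\neq0$.

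Take a point $f(z_1)=b\pm e^{z_1}$ of $B$ such that exactly one of $b$ and $f(z_1)$ lies in $S$. Since $S$ is constant near $b$, the set $S':=f^{-1}(S)$ separates $[z_0,z_1]$ for some $z_0<z_1$.

Let $z\le z_1$. The set $S'$ is constant on $z+c+\oo$ for each real $c$. Apply Lemma \ref{edge} to the preimages of $S'$ under $y\mapsto z+c\pm1/y$. It shows that this constant value is a locally constant function of $c\in\R$. Since $\R$ is connected, $S'$ is constant on $z+\OO$. We take $I':=[z_0,z_1]\cap f^{-1}(I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
Suppose that such a set $S_0$ separates an interval $I_0$. Lemma \ref{step} gives inductively maps $f_k$, jet sets $S_{k+1}=f_k^{-1}(S_k)$ and intervals $I_{k+1}$. The intervals $f_0\circ\cdots\circ f_{k-1}(I_k)$ are nested, and $S_0$ separates each of them.

If $S_0$ separates $[a,b]$, then it jumps at the cut consisting of the $y$ such that $y\le a$ or $S_0$ is constant on $[a,y]$. The cuts form a compact subspace of $2^\T$. Those at which $S_0$ jumps, and which contain $a$ but not $b$, form a closed subset. Hence $S_0$ jumps at a cut $\xi_0$ which lies between the endpoints of all our intervals. It corresponds to a cut $\xi_k$ inside $I_k$, at which $S_k$ jumps.

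Let $k\geq1$ and $a\in\T$. Since $S_k$ is constant on $I_k\cap(a+\OO)$, the coset $a+\OO$ lies on one side of $\xi_k$. Suppose that $\xi_k$ is the upper or lower edge of this coset. Lemma \ref{edge}, applied to the preimage of $S_k$ under $y\mapsto a\pm y$, shows that $S_k$ has the same constant value just outside the coset. Then $S_k$ does not jump at $\xi_k$, which is absurd. So $\xi_k$ is remote for all $k\ge1$, contradicting Lemma \ref{nested}.
\end{proof}

\subsection{The main theorem.}
\begin{theo}\label{main}
Let $g_1,\ldots,g_s\in\T$ be positive infinite. The following are equivalent.
\begin{enumerate}
\item The series $g_1,\ldots,g_s$ have the same level.
\item For every $r\ge1$ and every continuous subanalytic $F:\T^{rs}\to\T$, the map
\[\Phi(y):=F\bigl((y^{(j)}\circ g_i)_{1\le i\le s,\ 0\le j<r}\bigr)\]
has the intermediate value property: if $a<b$ and $\Phi(a)\Phi(b)<0$, then $\Phi(y)=0$ for some $y\in\T$ with $a<y<b$.
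\item The same holds for every polynomial $F$ over $\T$.
\end{enumerate}
\end{theo}
\begin{proof}
Assume 1. The change of unknown $y\mapsto y\circ g_1$ is an order preserving bijection of $\T$. By the chain rule, it reduces us to the case where $g_1=x$ and all levels are $0$. We may assume that the $g_i$ are distinct and that $r\geq2$. The derivation and the compositions are continuous, hence so is $\Phi$. Suppose that $\Phi$ has no zero in $[a,b]$. Let $\pi(y)$ be the point of $[a,b]$ nearest to $y$. Then $\{y:\Phi(\pi(y))<0\}$ is an open and closed subanalytic jet set which separates $[a,b]$. This contradicts Theorem \ref{conn}. So 1 implies 2, which implies 3.

Finally, suppose that $\lv g_1<\lv g_2$, and set $\Phi(y):=y\circ g_2-y\circ g_1-1$. Then $\Phi(0)<0<\Phi(x)$. If $y\pe1$, then $\Phi(y)\sim-1$. If $y\succ1$, then $\Phi(y)\sim y\circ g_2$, because levels add under composition. So $\Phi$ has no zero, and 3 fails.
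\end{proof}

\begin{coro}
Let $g_1,\ldots,g_s>\R$ have the same level. Every nonzero map $Ay=\sum_{i,j}a_{i,j}\,(y^{(j)}\circ g_i)$, with finitely many coefficients $a_{i,j}\in\T$, is surjective on $\T$. Its kernel is finite dimensional over $\R$.
\end{coro}
\begin{proof}
Reduce to the setting of Section \ref{s:lin} as above. By Lemma \ref{sep}, one term dominates $Ay$ when $y$ has a large level. So, given $f\in\T$, the elements $A(\pm y)-f$ have opposite signs for a suitable $y\succ1$. Theorem \ref{main} gives the surjectivity.

For the same reason, the levels of the nonzero elements of the kernel are bounded by some $\mu\geq\nu$. These elements are singular. Apply Proposition \ref{finite} successively at the levels $\mu,\mu-1,\ldots,\nu$, to operators $z\mapsto A(az)$. We find that they lie in finitely many classes $a\OO_\nu^\times$. For each class, by (\ref{flat}), a multiple of $z\mapsto A(az)$ induces a nonzero linear differential operator on $\OO_\nu/\oo_\nu$. The constant field of this residue field is $\R$, so each class contributes a finite dimension to the kernel.
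\end{proof}

\subsection{Examples.}
\begin{ex}
Consider the equation
\[(y\circ x^2)^3=e^x\,\bigl(y''\circ(x+1)\bigr)\,(y\circ 2x)^2+\log x .\]
The left side is the smaller one at $y=0$, and the larger one at $y=e^x$. So there is a solution $y\in\T$ with $0<y<e^x$.
\end{ex}

\begin{ex}
The expression $y-y\circ x^2-e^{-x}$ changes sign between $-x$ and $0$. Its zeros in $\T$ are the series $c+\sum_{k\ge0}\exp(-x^{2^k})$ with $c\in\R$, and none of them is grid-based. Thus Theorem \ref{main} fails for grid-based series, in contrast with the purely differential theorem of \cite{vdH02}.
\end{ex}

\end{document}
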